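\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{enumitem}\setlist[enumerate]{label={\rm(\roman*)}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\pol}{p^{\mathrm{ol}}}
\newcommand{\pmon}{p^{\mathrm{mon}}}
\newcommand{\lol}{\lambda_{\mathrm{ol}}}
\newcommand{\lmon}{\lambda_{\mathrm{mon}}}
\newcommand{\zmin}{z_{\min}}
\newcommand{\zmax}{z_{\max}}

\title{\textbf{Sustainable Option Values in\\ Strategic Irreversible Investment}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines which investment thresholds survive closed-loop competition in an oligopoly with irreversible investment, isoelastic demand, and geometric Brownian shocks. In the Markov perfect equilibria of \cite{Steg24}, two firms need positive initial capital to earn a markup, and the markup dies out as the market grows. Here, any number of firms sustain the full open-loop markup forever with reflection strategies and without initial capital. In duopoly, no equilibrium in such strategies has a higher joint payoff. With general strategies, the thresholds that duopolists can sustain with equal shares are found for all parameters. They fill the range from perfect competition to monopoly if and only if $\beta\leq(3\gamma^2-1)/(\gamma-1)$, where $\beta$ is the usual option exponent and $\gamma$ the elasticity of demand. For larger $\beta$ a gap opens, and eventually all collusive thresholds fail. With three or more firms, a folk theorem holds for all parameters.
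\end{abstract}

\noindent\emph{JEL subject classification:} C73, D25, D43, G31, L13

\noindent\emph{Keywords:} Irreversible investment, Markov perfect equilibrium, Singular control, Tacit collusion, Folk theorem

\section{Introduction}

A firm that can postpone an irreversible investment demands a premium over the break-even price. How much of this premium is left under competition depends on what the firms can react to. If they commit to their investment plans, the premium is the Cournot markup.\footnote{Such open-loop equilibria are analyzed by \cite{Baldursson98}, \cite{Grenadier02}, and \cite{Steg12}.}
But \cite{BackPaulsen09} showed that the corresponding triggers invite preemption once rivals respond to actual capital stocks, and they pointed to the perfectly competitive outcome instead.

\cite{Steg24} gave the closed-loop game a rigorous equilibrium concept and proved that preemption need not destroy all profits. His main theorem is a family of duopoly equilibria in which the trigger price exceeds the competitive one by $c/(q^1\vee q^2)$, where $q^1$ and $q^2$ are the capital stocks. The constant $c$ is bounded by a multiple of the smaller initial stock. Hence the premium is zero in a new market, and in any market it tends to zero with growth. This leaves open whether lasting option values are possible, how large they can be, and what happens with more firms.

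This paper answers these questions for the same application and the same form of strategies. The first result is that a trigger which depends on market shares, rather than on the size of the bigger firm, supports a constant markup. It does so for any number of firms and for any markup up to the open-loop one. So the open-loop \emph{outcome} is Markov perfect after all. In duopoly this is optimal among reflection strategies, and more generally among strategies that never answer more rival capital with more own capital.

Higher profits for duopolists therefore require that a rival's expansion is matched. The main result characterizes exactly when this is credible. A firm that has fallen behind will catch up only as far as its Cournot best reply. The firm ahead is then tempted to act as a Stackelberg leader, and it refrains only if future collusion is valuable enough. The resulting condition is necessary and sufficient, and it determines the set of thresholds that can be sustained with equal shares for all parameters. This set need not be an interval: full collusion can be sustainable when mild collusion is not.

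With three or more firms the obstacle disappears, because each firm can recognize a deviation by comparing its rivals with each other. Then every division of any profit up to the monopoly value into positive parts is an equilibrium payoff in a new market.

All equilibria are verified by one theorem, which replaces differential equations by monotonicity conditions on a family of static Cournot games. It builds on the representation of investment values through running suprema.\footnote{See \cite{BankElKaroui04} and \cite{RiedelSu11} for this representation.}

Apart from \cite{Steg24}, the closest work is the working paper of \cite{NovyMarx09}. It constructs subgame perfect equilibria of a stochastic capital accumulation game in which the small firm forestalls, as cheaply as it can, preemptive investment by the large one. That mechanism is at work here too. No priority is claimed for it, nor for the bare possibility of Cournot or collusive behavior in a closed-loop duopoly, which to my recollection is argued there as well. The contribution of this paper lies in the sharp bounds, the necessary and sufficient conditions, and the results for $n$ firms.\footnote{Restraint enforced by the threat of renewed investment goes back to \cite{FudenbergTirole83}, who studied the deterministic model of \cite{Spence79}. \cite{Boyer12} obtain tacit collusion with indivisible units under uncertainty. That a third player helps to identify deviations is familiar from implementation theory \citep{Maskin99}.}

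Sections \ref{sec:model} and \ref{sec:eql} set up the game, and Section~\ref{sec:approach} provides the verification theorem. Section~\ref{sec:reflection} treats reflection strategies, Section~\ref{sec:duopoly} collusion in duopoly, and Section~\ref{sec:many} three or more firms. Section~\ref{sec:discussion} interprets the results and states what remains open. Supporting lemmas are in the appendices.

\section{Model}\label{sec:model}

There are $n\geq2$ firms. For a vector $q$ of capital stocks, $\abs{q}$ is the sum of its entries and $q^{-i}$ omits entry $i$. Inequalities and maxima of vectors are taken entrywise. The output price is $X_tP(\abs{q})$, where $P(y)=y^{-1/\gamma}$ and
\[
dX_t=\mu X_t\,dt+\sigma X_t\,dB_t,\qquad X_0=x>0,\quad\sigma\neq0.
\]
Here $B$ is the coordinate process on Wiener space, with its augmented filtration. Write $M_t=\max_{s\leq t}X_s$. The discount rate is $r>0$, and $\beta$ is the positive root of $\frac12\sigma^2\beta(\beta-1)+\mu\beta=r$. As in \cite{Steg24}, assume $\beta>\gamma>1$.

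Given a state $(x,q)$, a process $Q^i$ is \emph{admissible} if it is adapted, nondecreasing, and right-continuous, with $Q^i_0\geq Q^i_{0-}=q^i$ and finite cost $E\int_{[0,\infty)}e^{-rt}\,dQ^i_t$. An \emph{outcome} is a vector $Q$ of admissible processes. It gives firm $i$ the payoff
\[
\Pi^i(Q)=E\int_0^\infty e^{-rt}X_tP(\abs{Q_t})Q^i_t\,dt-E\int_{[0,\infty)}e^{-rt}\,dQ^i_t,
\]
where revenue is zero if $Q^i_t=0$. Payoffs are finite, since $xP(\abs q)q^i\leq x^\gamma+\abs q$.

The benchmarks are the trigger prices under perfect competition \citep{Leahy93}, in symmetric open-loop equilibrium \citep{Grenadier02}, and in monopoly:
\[
p^*=(r-\mu)\frac{\beta}{\beta-1},\qquad\pol=\frac{n\gamma}{n\gamma-1}p^*,\qquad\pmon=\frac{\gamma}{\gamma-1}p^*.
\]
Let $K(x)=(x/p^*)^\gamma$ be the aggregate capital at which the price equals $p^*$.

\section{Equilibrium concept}\label{sec:eql}

The concept is that of \cite{Steg24}, written for $n$ firms. A \emph{strategy} is a Borel function $\phi^i(x,q^{-i})\geq0$, the level above which firm $i$ keeps its capital. An outcome is \emph{consistent with} $\phi^i$ if
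\begin{equation}\label{consistent}
Q^i_t=q^i\vee\lim_{u\downarrow t}\,\sup_{0\leq s\leq u}\phi^i(X_s,Q^{-i}_s)\qquad\text{for all }t\geq0.
\end{equation}
It is consistent with $\phi^{-i}$ if this holds for every firm other than $i$. A profile $\phi$ is \emph{playable} if, from every relevant state, every admissible $Q^i$ of any firm is part of an outcome consistent with $\phi^{-i}$. For $n=2$ this just says that the rival's response \eqref{consistent} has finite cost.

\begin{definition}
A playable profile $\phi$ is a \emph{Markov perfect equilibrium} for initial stocks $q_0$ if every state $(x,q)$ with $q\geq q_0$ has an \emph{equilibrium outcome}. This is an outcome that is consistent with all strategies and, for each $i$, maximizes $\Pi^i$ among the outcomes consistent with $\phi^{-i}$.
\end{definition}

Playability and the right limit in \eqref{consistent} are additions to the original definition. They prevent a strategy from ruling out a deviation merely by producing an inadmissible response, and they are needed only for the results that bound equilibria. The outcomes constructed below satisfy \eqref{consistent} also without the limit, so all equilibria found here are equilibria in the original sense too.

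\begin{definition}
Let $w$ be a vector of positive \emph{shares} with $\abs w=1$. An equilibrium \emph{sustains} the threshold $p>0$ with shares $w$ if, from every state $(x,\ell w)$ with $\ell w\geq q_0$, the process
\[
Q_t=\bigl(\ell\vee(M_t/p)^\gamma\bigr)w
\]
is an equilibrium outcome.
\end{definition}

An equilibrium for $q_0=0$ is one for all initial stocks. All equilibria constructed below are of this kind.

\section{Solution approach}\label{sec:approach}

\subsection{Static games}

For a firm with capital $a$ whose rivals have $b$ in total, let
\[
f(x,a,b)=\bigl(xP(a+b)-r\bigr)a,\qquad g(x,a,b)=\Bigl(\frac{xP(a+b)}{p^*}-1\Bigr)a,
\]
and abbreviate $f^i(x,q)=f(x,q^i,\abs{q^{-i}})$ and $g^i(x,q)=g(x,q^i,\abs{q^{-i}})$. Integration by parts shows that the \emph{net payoff} $J^i=\Pi^i-q^i$ is
\[
J^i(Q)=E\int_0^\infty e^{-rt}f^i(X_t,Q_t)\,dt.
\]
Define the averaging operator
\[
\cM h(x)=\beta x^\beta\int_x^\infty h(z)z^{-\beta-1}\,dz.
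\]
By Lemma~\ref{lem:rep} in Appendix~\ref{app:ver}, an outcome of the form $Q_t=\xi(M_t)$ has
\begin{equation}\label{rep}
J^i(Q)=\cM\bigl[g^i(\cdot,\xi(\cdot))\bigr](x).
\end{equation}
For example, the threshold $p$ gives firm $i$ the payoff $w_iV_p(x)$ from zero capital, where
\begin{equation}\label{Vp}
V_p(x)=\frac{\beta}{\beta-\gamma}\Bigl(\frac p{p^*}-1\Bigr)\Bigl(\frac xp\Bigr)^\gamma.
\end{equation}
This is strictly increasing in $p\leq\pmon$.

Thus payoffs are averages over static Cournot games with profit $g$. The function $g$ is nonincreasing in $b$ and strictly concave in $a$, with
\begin{equation}\label{marginal}
\partial_ag(x,a,b)=\frac{xP(a+b)}{p^*}\Bigl(1-\frac{a}{\gamma(a+b)}\Bigr)-1.
\end{equation}
So the bigger of two firms has the lower marginal profit. The best reply $R(x,b)=\arg\max_{a\geq0}g(x,a,b)$ is continuous, nondecreasing in $x$, and at most $(K(x)-b)^+$.

\subsection{Verification theorem}

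A \emph{continuation rule} is a Borel map $\xi(x,q)\geq q$ that is continuous and nondecreasing in $x$, and such that $\abs{\xi(x,q)}\leq K(x)$ whenever $\xi(x,q)\neq q$. It specifies the capital stocks that are reached from $q$ once the shock has risen to $x$. Given such a rule, put
\[
G^i(x,q)=g^i(x,\xi(x,q)),\qquad W^i(x,q)=\cM[G^i(\cdot,q)](x).
\]

\begin{theorem}[Verification]\label{thm:ver}
Let $\phi$ be a playable profile of strategies that are nondecreasing in $x$, and let $\xi$ be a continuation rule. Suppose that for every firm $i$ and state $(x,q)$:
\begin{enumerate}[label=\arabic*.,ref=\arabic*]
\item\label{c:fix} $\xi^i(x,q)=q^i\vee\phi^i(x,\xi^{-i}(x,q))$.
\item\label{c:rest} If $q^j\geq\phi^j(x,q^{-j})$ for all $j\neq i$, then $G^i(\cdot,q)-g^i(\cdot,q)$ is nonnegative and nondecreasing on $(0,x]$.
\item\label{c:mono} $W^i(x,\cdot)$ is nonincreasing in every capital stock.
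\end{enumerate}
Then $\phi$ is a Markov perfect equilibrium for $q_0=0$. From any state, $Q_t=\xi(M_t,q)$ is an equilibrium outcome, with payoffs $q^i+W^i(x,q)$.
\end{theorem}

Appendix~\ref{app:ver} contains the proof. Deviations are arbitrary admissible processes, and no smoothness is required. Condition~\ref{c:mono} holds in particular if $G^i(x,\cdot)$ is nonincreasing for every $x$.

\section{Reflection strategies}\label{sec:reflection}

A \emph{reflection strategy} has the form $\phi^i(x,q^{-i})=\inf\{a\geq0\mid x\leq\bar X^i(a,q^{-i})\}$. The boundary $\bar X^i$ is continuous, strictly increasing and unbounded in $q^i$, and nondecreasing in the other stocks.\footnote{\cite{Steg24} also imposes a differentiability condition, which is not needed here.}
Such a strategy is nonincreasing in $q^{-i}$. Theorem~3 of \cite{Steg24} states that, for $n=2$, the common boundary
\begin{equation}\label{steg}
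\Bigl(p^*+\frac{c}{q^1\vee q^2}\Bigr)\abs q^{1/\gamma}
\end{equation}
yields an equilibrium if $c\geq0$ and both initial stocks are at least $c(2\gamma-1)/p^*$.

Given shares $w$, measure the size of firm $j$ by $z_j=q^j/w_j$, and let $\zmin$ and $\zmax$ be the smallest and largest size. Consider the common boundary
\begin{equation}\label{barX}
\bar X(q)=p^*\bigl(1+u(q)\bigr)\abs q^{1/\gamma},\qquad u(q)=\Bigl(\frac p{p^*}-1\Bigr)\prod_{j=1}^n\frac{\zmin}{z_j},
\end{equation}
with $u(q)=0$ if $\zmin=0$. The trigger price is $p$ when the shares are $w$, and it falls when any firm moves ahead. For two firms with equal shares, \eqref{barX} is \eqref{steg} with $c$ replaced by $(p-p^*)(q^1\wedge q^2)$.

\begin{theorem}\label{thm:reflection}
\begin{enumerate}
\item\label{refl:exist} Let $n\geq2$ and
\begin{equation}\label{range}
p^*\leq p\leq\frac{\gamma}{\gamma-\min_jw_j}\,p^*.
\end{equation}
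Then the reflection strategies with boundary \eqref{barX} are a Markov perfect equilibrium for $q_0=0$ that sustains $p$ with shares $w$. With equal shares, the range \eqref{range} is $[p^*,\pol]$.
\item\label{refl:bound} Let $n=2$, and consider any Markov perfect equilibrium in which each $\phi^i$ is nonincreasing in $q^{-i}$. From every state $(x,q)$ with $q\geq q_0$, its joint payoff is at most that of the aggregate capital process $\abs q\vee(M_t/\pol)^\gamma$. If it sustains $p$ with shares $w$, then \eqref{range} holds.
\end{enumerate}
\end{theorem}

\begin{proof}
The lemmas used here are in Appendix~\ref{app:reflection}. By Lemma~\ref{lem:boundary}, $\bar X$ is continuous and strictly increasing in every stock. Hence $q^i\geq\phi^i(x,q^{-i})$ if and only if $x\leq\bar X(q)$, and $x=\bar X(q)$ implies $q^i=\phi^i(x,q^{-i})$. Also $\phi^i\leq K(x)$. The profile is playable: given $Q^i$, let one rival follow its strategy while all others keep their stocks. Then $X_t\leq\bar X(Q_t)$ at all times, so the others are following their strategies as well.

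Let the smallest firms invest first. That is, put $\xi(x,q)=q$ if $x\leq\bar X(q)$, and otherwise $\xi(x,q)=q\vee\ell w$, where $\ell\geq\zmin$ is the unique solution of $\bar X(q\vee\ell w)=x$. This is a continuation rule, and it satisfies condition~\ref{c:fix} of Theorem~\ref{thm:ver}. The hypothesis of condition~\ref{c:rest} means $x\leq\bar X(q)$, and then $G^i=g^i$ on $(0,x]$. Condition~\ref{c:mono} follows from Lemma~\ref{lem:Gmono}. Since $\bar X(\ell w)=p\ell^{1/\gamma}$, the equilibrium sustains $p$. This proves \ref{refl:exist}, and \ref{refl:bound} is Lemma~\ref{lem:bound}.
\end{proof}

\section{Collusion in duopoly}\label{sec:duopoly}

This section contains the main result. Let $n=2$, let shares be equal, and allow arbitrary strategies.

The static games differ only in scale, so it is convenient to measure capital in units of $K(x)$. Write $\hat g(a,b)=g(p^*,a,b)$ and $\hat R(b)=R(p^*,b)$. With $K=K(x)$,
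\[
g(x,a,b)=K\hat g(a/K,b/K),\qquad R(x,b)=K\hat R(b/K).
\]
At the threshold $p$, each firm holds $\lambda=\frac12(p^*/p)^\gamma$ such units. Let $\lmon<\lol<\frac12$ be the values for $\pmon$ and $\pol$. The profit of a firm with capital $b$, whose rival matches it up to the best reply, is
\[
\Gamma(b)=\hat g\bigl(b,\,b\wedge\hat R(b)\bigr).
\]
By Lemma~\ref{lem:static} in Appendix~\ref{app:duopoly}, $\Gamma$ falls on $[\lmon,\lol]$, rises from $\lol$ to the Stackelberg quantity $a_S$, and falls again on $[a_S,1]$. Put
\[
\underline\beta=\frac{3\gamma^2-1}{\gamma-1},
\]
and let $\bar\beta$ be the solution of
\begin{equation}\label{betabar}
\int_{\lmon}^{a_S}b^{\bar\beta/\gamma-1}\,\Gamma'(b)\,db=0.
\end{equation}
It depends only on $\gamma$. Lemma~\ref{lem:shape} shows that it exists, is unique, and exceeds $\underline\beta$.

\begin{theorem}\label{thm:duopoly}
Let $n=2$ and fix any initial stocks. The set of thresholds that some Markov perfect equilibrium sustains with equal shares is
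\begin{enumerate}
\item $[p^*,\pmon]$ if $\beta\leq\underline\beta$,
\item $[p^*,\pol]\cup[\underline p,\pmon]$ for some $\underline p\in(\pol,\pmon]$ if $\underline\beta<\beta\leq\bar\beta$,
\item $[p^*,\pol]$ if $\beta>\bar\beta$.
\end{enumerate}
In particular, the equally shared monopoly is sustainable if and only if $\beta\leq\bar\beta$.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:reflection} covers $[p^*,\pol]$, and Lemma~\ref{lem:necessary} excludes $p<p^*$ and $p>\pmon$. It remains to consider $\lambda\in[\lmon,\lol)$. Let $a_\lambda\in(\lol,1-\lambda)$ solve $\hat R(a_\lambda)=\lambda$, and put $k=\beta/\gamma-1$. The decisive condition is
\begin{equation}\label{C}
H(a):=\int_\lambda^ab^k\,\Gamma'(b)\,db\leq0\qquad\text{for all }a\in[\lambda,a_\lambda].
\end{equation}
It says that a firm that is ahead, with $a$ units, does not gain by extending its lead.

If \eqref{C} holds, let both firms use $\phi(x,b)=K(x)\hat\phi(b/K(x))$, where
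\begin{equation}\label{phiduo}
\hat\phi(b)=\begin{cases}1-b&\text{if }b<\lambda,\\ b\wedge\hat R(b)&\text{if }\lambda\leq b\leq a_\lambda,\\ \lambda\wedge(1-b)^+&\text{if }b>a_\lambda.\end{cases}
\end{equation}
The middle line is the matching rule. The first line is a threat that keeps a lagging firm from falling below $\lambda$. Lemma~\ref{lem:sufficient} verifies that this is an equilibrium that sustains $p$.

Conversely, Lemma~\ref{lem:necessary} shows that in \emph{every} equilibrium that sustains $p$, a firm that lags moderately must catch up exactly as in the middle line of \eqref{phiduo}. This fixes the leader's value and forces \eqref{C}.

Finally, Lemma~\ref{lem:shape} determines the values of $\lambda$ that satisfy \eqref{C}, which gives the three cases.
\end{proof}

\section{Three or more firms}\label{sec:many}

Now let $n\geq3$. Given shares $w$ and $p\in[p^*,\pmon]$, write $L(x)=(x/p)^\gamma\leq K(x)$, and again $z_j=q^j/w_j$. Consider the continuous strategies
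\begin{equation}\label{phimany}
\phi^i(x,q^{-i})=\min\Bigl\{w_i\Bigl(L(x)\vee\bigl(2\max_{j\neq i}z_j-\min_{j\neq i}z_j\bigr)\Bigr),\ \bigl(K(x)-\abs{q^{-i}}\bigr)^+\Bigr\}.
\end{equation}
A firm matches its rivals if they have the same size and overtakes them if they do not. But it never pushes the price below $p^*$.

\begin{theorem}\label{thm:many}
Let $n\geq3$. For all shares $w$ and all $p\in[p^*,\pmon]$, the strategies \eqref{phimany} are a Markov perfect equilibrium for $q_0=0$ that sustains $p$ with shares $w$. Consequently:
\begin{enumerate}
\item From the state $(x,0)$, every equilibrium payoff vector lies in the simplex $\{v\geq0\mid\abs v\leq V_{\pmon}(x)\}$, and every point of this simplex with positive entries is an equilibrium payoff vector.
\item From any state in which all stocks are positive, some equilibrium attains the maximal feasible joint payoff.
\end{enumerate}
\end{theorem}

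\begin{proof}
The strategies are nondecreasing in $x$, and playable by Lemma~\ref{lem:playable} in Appendix~\ref{app:many}. If $\zmax\leq K(x)$, put $\xi(x,q)=\zeta w$ with $\zeta=\zmax\vee L(x)$. Otherwise put $\xi(x,q)=q\vee\ell w$, with the least $\ell\geq0$ such that $\abs{q\vee\ell w}\geq K(x)$. The two formulas agree if $\zmax=K(x)$, and $\xi$ is a continuation rule.

Consider condition~\ref{c:fix} of Theorem~\ref{thm:ver}. In the first case, $\phi^i(x,\xi^{-i})=w_i\zeta$ because $L\leq\zeta\leq K$. In the second case, $\abs\xi\geq K$ gives $\phi^i(x,\xi^{-i})\leq\xi^i$. If moreover $\xi^i>q^i$, then $\abs\xi=K$ and firm $i$ has the smallest size in $\xi$, so equality holds.

For condition~\ref{c:rest}, suppose $q^j\geq\phi^j(x,q^{-j})$ for all $j\neq i$. If $\abs q\geq K(x)$, then $\xi(\cdot,q)=q$ on $(0,x]$. If $\abs q<K(x)$, then
\[
z_j\geq L(x)\vee\bigl(2\max_{l\neq j}z_l-\min_{l\neq j}z_l\bigr)\qquad\text{for all }j\neq i.
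\]
So every $j\neq i$ has $z_j=\zmax$. There are at least two such firms, so the maximum in the display is $\zmax$, and then the minimum must be $\zmax$ too. Thus $q=\zmax w$ with $\zmax\geq L(x)$, and again $\xi(\cdot,q)=q$ on $(0,x]$. In both cases $G^i=g^i$ there.

For condition~\ref{c:mono}, on $\{\zmax\leq K(x)\}$ one has $G^i=w_i\bigl((K/\zeta)^{1/\gamma}-1\bigr)\zeta$. This is nonnegative, and it is nonincreasing in $\zeta$ because $\zeta\geq L(x)\geq(x/\pmon)^\gamma$. On $\{\zmax>K(x)\}$ one has $G^i=\min\{0,g^i(x,q)\}$, which is nonpositive and nonincreasing in $q$. So $G^i(x,\cdot)$ is nonincreasing, and Theorem~\ref{thm:ver} applies. Since $\xi(x,\ell w)=(\ell\vee L(x))w$, the equilibrium sustains $p$.

A firm that never invests has a nonnegative payoff. By Lemma~\ref{lem:myopic} with $b=0$, the joint payoff is maximized by the aggregate capital $\abs q\vee(M_t/\pmon)^\gamma$. Now (i) follows from \eqref{Vp} by varying $w$ and $p$, and (ii) follows by taking $w=q/\abs q$ and $p=\pmon$.
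\end{proof}

\section{Discussion}\label{sec:discussion}

Closed-loop competition does not by itself erode option values. Under the boundary \eqref{steg}, a symmetric firm at the trigger has the net payoff $c/p^*$, however large the market has become. Under \eqref{barX} it has $\frac{\beta}{\beta-\gamma}(p/p^*-1)q^i$, which grows in proportion to its capital. From any symmetric state, the equilibrium with $p=\pol$ gives both firms strictly more than any member of the earlier family, because there the trigger price never exceeds $\pol$ and falls with every investment.

Collusion in duopoly is helped by growth and volatility, which lower $\beta$. Since $\underline\beta=3(\gamma+1)+2/(\gamma-1)\geq6+2\sqrt6$, the whole range $[p^*,\pmon]$ is sustainable whenever $\beta\leq10$, whatever the elasticity. For $\gamma=2$, $\underline\beta=11$, and numerical integration gives $\bar\beta\approx23$. Between these values, a threshold slightly above $\pol$ is high enough to rule out the threat that restrains a leader in Theorem~\ref{thm:reflection}, but too low to make catching up attractive to the leader.

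The negative part of Theorem~\ref{thm:duopoly} relies on the fact that $\phi^i$ does not depend on the firm's own capital. A leader's strategy cannot distinguish a lagging rival from a symmetric state on the equilibrium path, so it cannot punish a rival who fails to retaliate. A third firm supplies the missing point of comparison.

The duopoly results do not describe the entire set of equilibrium payoffs. Theorem~\ref{thm:duopoly} classifies constant thresholds with equal shares, and for $\beta\leq\bar\beta$ it identifies an equilibrium with the maximal feasible joint payoff from symmetric states. Collusion with unequal shares or varying thresholds is not classified. In particular, the highest joint equilibrium payoff for $n=2$ and $\beta>\bar\beta$ remains open.

\appendix

\section{Proof of Theorem~\ref{thm:ver}}\label{app:ver}

Two standard facts are used. The first time $\theta$ at which $X$ reaches $a\geq x$ satisfies $Ee^{-r\theta}=(x/a)^\beta$. And for $\varrho>0$, the supremum of $E[e^{-r\theta}(\varrho X_\theta/(r-\mu)-1)]$ over all stopping times is attained by $\inf\{t\mid\varrho X_t\geq p^*\}$ \citep{McDonaldSiegel86}. Discounted terms are zero at infinite times.

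\begin{lemma}\label{lem:rep}
For every Borel function $h\geq0$,
\[
E\int_0^\infty re^{-rt}h(M_t)\,dt=\cM h(x),\qquad E\int_0^\infty e^{-rt}X_th(M_t)\,dt=\cM\Bigl[z\mapsto\frac{zh(z)}{p^*}\Bigr](x).
\]
In particular, \eqref{rep} holds, and processes bounded by a constant plus a multiple of $K(M_t)$ have finite cost.
\end{lemma}

\begin{proof}
Let $h$ be the indicator of $[a,\infty)$ with $a\geq x$. By the strong Markov property, both sides of the first identity equal $(x/a)^\beta$, and both sides of the second equal $(x/a)^\beta a/(r-\mu)$. Finite measures on $[x,\infty)$ are determined by such tails. Finally, $\cM K<\infty$ by $\beta>\gamma$.
\end{proof}

\begin{lemma}\label{lem:myopic}
Let $b\geq0$ and $0\leq a_0\leq a_1\leq\infty$. Among the admissible processes $A$ with values in $[a_0,a_1]$, the unique maximizer of $E\int_0^\infty e^{-rt}f(X_t,A_t,b)\,dt$ is $A_t=(a_0\vee R(M_t,b))\wedge a_1$.
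\end{lemma}

\begin{proof}
Let $\varrho(a)=P(a+b)+aP'(a+b)>0$ and $\theta_a=\inf\{t\mid A_t>a\}$. By Fubini's theorem, the objective exceeds its value for the constant $a_0$ by
\[
\int_{a_0}^{a_1}E\Bigl[e^{-r\theta_a}\Bigl(\frac{\varrho(a)X_{\theta_a}}{r-\mu}-1\Bigr)\Bigr]\,da.
\]
Since $R(x,b)>a$ if and only if $\varrho(a)x>p^*$, the stated process maximizes the integrand for every $a$. Uniqueness follows from strict concavity of $f$ in $a$ and right-continuity.
\end{proof}

Now assume the hypotheses of the theorem. The definition of a continuation rule gives $\abs{G^i(x,q)}\leq2(\abs q+K(x))$, so $W^i$ is finite and continuous in $x$. It also gives $G^i\geq-q^i$, because $G^i\geq0$ whenever $\xi\neq q$. Hence $W^i\geq-q^i$.

\emph{Step 1: the candidate outcome.} The process $Q_t=\xi(M_t,q)$ is admissible and has $J^i(Q)=W^i(x,q)$ by Lemma~\ref{lem:rep}. For $s\leq t$, condition~\ref{c:fix} yields $\phi^i(X_s,Q_s^{-i})\leq\phi^i(M_s,Q_s^{-i})\leq Q^i_t$. At a time $s\leq t$ with $X_s=M_t$, it yields $Q^i_t=q^i\vee\phi^i(X_s,Q_s^{-i})$. So \eqref{consistent} holds, with or without the limit.

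\emph{Step 2: constant capital.} Fix $q$ and $\bar x$ such that $D=G^i(\cdot,q)-g^i(\cdot,q)$ is nonnegative and nondecreasing on $(0,\bar x]$. Let $Y$ be a positive multiple of $X$, and $\tau$ a bounded stopping time with $Y\leq\bar x$ on $[0,\tau]$. The claim is that
\begin{equation}\label{frozen}
W^i(Y_0,q)\geq E\Bigl[\int_0^\tau e^{-rt}f^i(Y_t,q)\,dt+e^{-r\tau}W^i(Y_\tau,q)\Bigr].
\end{equation}
Split $W^i=\cM g^i+\cM D$. By \eqref{rep}, $\cM g^i$ is the net payoff from constant capital, so it satisfies \eqref{frozen} with equality. Let $M_{s,t}$ be the maximum of $Y$ on $[s,t]$. For $t<\tau$, $D(M_{0,t})\geq0$. For $t\geq\tau$, either $M_{0,t}=M_{\tau,t}$ or $M_{\tau,t}<M_{0,t}\leq\bar x$, so $D(M_{0,t})\geq D(M_{\tau,t})$. Therefore
\begin{align*}
\cM D(Y_0)&=E\int_0^\infty re^{-rt}D(M_{0,t})\,dt\\
&\geq E\int_\tau^\infty re^{-rt}D(M_{\tau,t})\,dt=E\bigl[e^{-r\tau}\cM D(Y_\tau)\bigr],
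\end{align*}
which proves \eqref{frozen}.

\emph{Step 3: deviations.} Let $Q$ be any outcome consistent with $\phi^{-i}$. Fix $\eta\in(0,1)$, and put $Y=\eta X$, $\tau_0=0$, and
\[
\tau_{m+1}=\inf\{t\geq\tau_m\mid Y_t\geq X_{\tau_m}\}\wedge(\tau_m+1-\eta).
\]
The increments are positive and i.i.d., so $\tau_m\to\infty$. Let $Q^\eta_t=Q_{\tau_m}$ on $[\tau_m,\tau_{m+1})$. By \eqref{consistent}, the state $(X_{\tau_m},Q_{\tau_m})$ satisfies the hypothesis of condition~\ref{c:rest}. So \eqref{frozen} applies conditionally on each interval $[\tau_m,\tau_{m+1}]$, with $\bar x=X_{\tau_m}$. By condition~\ref{c:mono}, updating the capital stocks at the times $\tau_m$ can only lower $W^i$. Summing gives
\[
W^i(\eta x,q)\geq E\Bigl[\int_0^{\tau_m}e^{-rt}f^i(Y_t,Q_t^\eta)\,dt+e^{-r\tau_m}W^i(Y_{\tau_m},Q_{\tau_m})\Bigr].
\]
The last term is at least $-e^{-r\tau_m}Q^i_{\tau_m}\geq-\int_{\tau_m}^\infty re^{-rt}Q^i_t\,dt$. Using $Q^\eta\leq Q$ and letting $m\to\infty$,
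\[
W^i(\eta x,q)\geq\eta E\int_0^\infty e^{-rt}X_tP(\abs{Q^\eta_t})Q^{\eta,i}_t\,dt-E\int_0^\infty re^{-rt}Q^i_t\,dt.
\]
As $\eta\uparrow1$, $Q_t^\eta\to Q_t$ at all continuity points of $Q$. Revenue is nonnegative and continuous in the stocks, so Fatou's lemma yields $W^i(x,q)\geq J^i(Q)$.\qed

\section{Lemmas for the proof of Theorem~\ref{thm:reflection}}\label{app:reflection}

Write $\kappa=p/p^*-1$. Then \eqref{range} means $0\leq\kappa\leq w_j/(\gamma-w_j)$ for all $j$.

\begin{lemma}\label{lem:boundary}
Under \eqref{range}, $\bar X$ is continuous, strictly increasing, and unbounded in every stock. If $x\leq\bar X(q)$, then $\partial g^j(x,q)/\partial q^j\leq0$ for every $j$.
\end{lemma}

\begin{proof}
For $q\neq0$, $0\leq u(q)\leq\kappa\zmin/\zmax$. This gives continuity where $\zmin=0$, including at $q=0$, and the other continuity and unboundedness claims are clear. Since $\gamma\abs q-q^j\leq(\gamma-w_j)\zmax$,
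\begin{equation}\label{key}
u(q)\bigl(\gamma\abs q-q^j\bigr)\leq\kappa(\gamma-w_j)\zmin\leq w_j\zmin\leq q^j.
\end{equation}
Equivalently, $(1+u)(1-q^j/(\gamma\abs q))\leq1$. By \eqref{marginal}, this proves the last claim.

While $z_j$ is the smallest size, $u$ is nondecreasing in $q^j$, so $\bar X$ is strictly increasing. When $z_j>\zmin$, $u$ is proportional to $1/q^j$, and
\[
\frac{\partial\log\bar X}{\partial q^j}=\frac1{\gamma\abs q}-\frac{u}{(1+u)q^j}>0,
\]
because the last inequality in \eqref{key} is then strict.
\end{proof}

\begin{lemma}\label{lem:Gmono}
For the continuation rule in the proof of Theorem~\ref{thm:reflection}, $G^i(x,\cdot)$ is nonincreasing.
\end{lemma}

\begin{proof}
On $\{\bar X(q)\geq x\}$, $G^i=g^i$, which is nonincreasing by Lemma~\ref{lem:boundary}. On $\{\bar X(q)\leq x\}$, $\xi=q\vee\ell w$ for the largest $\ell$ with $\bar X(q\vee\ell w)\leq x$. This $\ell$ is nonincreasing in $q$. The smallest size in $\xi$ is $\ell$, and $\bar X(\xi)=x$, so
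\[
G^i=u(\xi)\xi^i=\kappa w_i\,\ell\prod_{j\neq i}\frac{\ell}{z_j\vee\ell},
\]
read as zero if $\ell=0$. This is nondecreasing in $\ell$ and nonincreasing in each $z_j$, hence nonincreasing in $q$. An increasing segment that leads from the second region to the first passes through their intersection, which completes the proof.
\end{proof}

\begin{lemma}\label{lem:bound}
Part \ref{refl:bound} of Theorem~\ref{thm:reflection} holds.
\end{lemma}

\begin{proof}
Write $\langle Z\rangle=E\int_0^\infty e^{-rt}Z_t\,dt$ and $m=\pol/p^*=2\gamma/(2\gamma-1)$. Let $Q$ be an equilibrium outcome, $S=\abs Q$, and $h$ any process that is admissible from zero capital. If firm $i$ deviates to $Q^i+\varepsilon h$, the rival's response is at most $Q^{-i}$. So the deviation does not pay even with $Q^{-i}$ held fixed. By concavity and monotone convergence as $\varepsilon\downarrow0$,
\begin{equation}\label{foc}
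\Bigl\langle\Bigl(XP(S)\Bigl(1-\frac{Q^i}{\gamma S}\Bigr)-r\Bigr)h\Bigr\rangle\leq0.
\end{equation}
Averaging over the two firms gives
\begin{equation}\label{focsum}
\bigl\langle(XP(S)/m-r)h\bigr\rangle\leq0.
\end{equation}

Let $S^\circ_t=\abs q\vee(M_t/\pol)^\gamma$ and $N=XP(S^\circ)/m-r$. By Lemma~\ref{lem:rep}, the conditional expectation of $\int_\theta^\infty e^{-r(t-\theta)}N_t\,dt$ at a stopping time $\theta$ is
\[
\cM\bigl[z\mapsto1\wedge\bigl(zP(S^\circ_\theta)/\pol\bigr)\bigr](X_\theta)-1.
\]
This is nonpositive, and it is zero if $X_\theta P(S_\theta^\circ)=\pol$. Integrating over the times $\theta_a=\inf\{t\mid h_t>a\}$ shows that $\langle Nh\rangle\leq0$, with equality if $h$ increases only when $XP(S^\circ)=\pol$. In particular $\langle NS\rangle-\langle N\abs q\rangle\leq0=\langle NS^\circ\rangle-\langle N\abs q\rangle$, that is, $\langle N(S-S^\circ)\rangle\leq0$.

Now choose $h=0$ before the first time that $XP(S^\circ)=\pol$, and $h=S^\circ/2$ from then on. Then $\langle Nh\rangle=0$. The function
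\[
\Lambda(y)=(XP(y)-r)y-m\bigl(XP(y)/m-r\bigr)h
\]
is concave in $y$, because $P$ is convex. Where $h=S^\circ/2$, $\Lambda'(S^\circ)=N$. Where $h=0$, $\Lambda'(S^\circ)\leq N$ and $S\geq\abs q=S^\circ$. So $\Lambda(S)\leq\Lambda(S^\circ)+N(S-S^\circ)$ in both cases. With \eqref{focsum},
\[
\langle(XP(S)-r)S\rangle\leq\langle\Lambda(S)\rangle\leq\langle\Lambda(S^\circ)\rangle=\langle(XP(S^\circ)-r)S^\circ\rangle.
\]
This is the bound on the joint payoff.

Suppose finally that $p$ is sustained with shares $w$, and start from $(x,\ell w)$ with $(x/p)^\gamma\geq\ell$. Then $\langle XP(S)\rangle=p/p^*$ by Lemma~\ref{lem:rep}, so \eqref{foc} with $h=1$ gives the upper bound in \eqref{range}. Firm $i$'s payoff is $w_i(\ell+V_p(x))$. If $p<p^*$, this is negative for large $x$, whereas never investing gives a nonnegative payoff.
\end{proof}

\section{Lemmas for the proof of Theorem~\ref{thm:duopoly}}\label{app:duopoly}

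Put $\epsilon=1/\gamma$, and let $d$ be the positive solution of $d(1+d)=1-\epsilon$. Note that $d<0.62$. For $y\geq1$ define
\begin{align*}
\alpha(y)&=\frac{1-\epsilon+y-y^2}{y-\epsilon}=\frac{(1+d-y)(y+d)}{y-\epsilon},\\
\delta(y)&=\gamma(1+y)-1-2(\gamma-1)\Bigl(\frac{1+y}2\Bigr)^{1+\epsilon}.
\end{align*}

\begin{lemma}\label{lem:static}
$\hat R(b)\geq b$ for $b\leq\lol$, and $\hat R$ decreases strictly from $\lol$ to $0$ on $[\lol,1]$. For $\lambda\in(0,\lol]$, let $a_\lambda\geq\lol$ solve $\hat R(a_\lambda)=\lambda$, and put $y=a_\lambda/\lambda$ and $s=1/(1+y)$. Then $y$ is strictly decreasing in $\lambda$, and for $\lambda<\lol$,
\begin{equation}\label{derivs}
\frac{d\,\Gamma(a_\lambda)}{d\lambda}=-\frac{s}{\gamma-s}\,\alpha(y),\qquad\Gamma'(\lambda)=-\frac{s}{\gamma-s}\,\delta(y).
\end{equation}
Moreover, $\Gamma'>0$ on $(0,\lmon)$ and on $(\lol,a_S)$, and $\Gamma'<0$ on $(\lmon,\lol)$ and on $(a_S,1)$. Here $a_S$ is the value of $a_\lambda$ at which $y=1+d$.
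\end{lemma}

\begin{proof}
For $b<1$, let $s\in(0,1]$ be the market share of the firm that plays $\hat R(b)$. By \eqref{marginal},
\[
b=(1-s)(1-\epsilon s)^\gamma,\qquad\hat R(b)=s(1-\epsilon s)^\gamma.
\]
The first expression is strictly decreasing in $s$, and both equal $\lol$ at $s=\frac12$. The second has the derivative $(1-\epsilon s)^{\gamma-1}(1-(1+\epsilon)s)$, which is positive for $s\leq\frac12$. This proves the claims on $\hat R$ and $y$.

For $s\leq\frac12$, $\Gamma(b)=\epsilon s(1-s)(1-\epsilon s)^{\gamma-1}$. Its derivative in $s$ is $\epsilon(1-\epsilon s)^{\gamma-2}(1-3s+(1+\epsilon)s^2)$. Dividing by the derivative of $\hat R$ and substituting $s=1/(1+y)$ gives the first formula in \eqref{derivs}. For $b<\lol$, $\Gamma(b)=\hat g(b,b)$, so $\Gamma'(b)=(1-\epsilon)(2b)^{-\epsilon}-1$. Inserting $b=\lambda=s(1-\epsilon s)^\gamma$ gives the second formula. The signs of $\Gamma'$ follow from this last derivative and from the sign of $\alpha$.
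\end{proof}

For $\lambda\in[\lmon,\lol)$ and $b\geq\lambda$, the rule \eqref{phiduo} can now be written as
\begin{equation}\label{minmax}
\hat\phi(b)=\min\bigl\{b,\ \max\{\hat R(b),\,\lambda\wedge(1-b)^+\}\bigr\}.
\end{equation}
Define $\tilde\Gamma(b)=\hat g(b\vee\lambda,\hat\phi(b\vee\lambda))$. This function is Lipschitz, constant on $[0,\lambda]$, and equal to $\Gamma$ on $[\lambda,a_\lambda]$. It is nonincreasing beyond $a_\lambda$. Indeed, on $[a_\lambda,1-\lambda]$ its derivative is $\partial_a\hat g(b,\lambda)\leq\partial_a\hat g(\lambda,b)\leq0$, on $[1-\lambda,1]$ it vanishes, and for $b\geq1$ it equals $\hat g(b,0)$. For $b>0$ and $x_0\geq x$, the substitution $a=b/K(z)$ gives
\begin{equation}\label{subst}
\beta x^\beta\int_{x_0}^\infty\tilde\Gamma'\Bigl(\frac b{K(z)}\Bigr)z^{-\beta-1}\,dz=\frac\beta\gamma\Bigl(\frac{K(x)}b\Bigr)^{\beta/\gamma}\int_0^{b/K(x_0)}a^k\,\tilde\Gamma'(a)\,da.
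\end{equation}
Under \eqref{C}, this is always nonpositive.

\begin{lemma}\label{lem:sufficient}
If $\lambda\in[\lmon,\lol)$ satisfies \eqref{C}, then the strategies \eqref{phiduo} are a Markov perfect equilibrium for $q_0=0$ that sustains $p$ with equal shares.
\end{lemma}

\begin{proof}
The profile is playable because $\phi\leq K(x)$. By \eqref{minmax}, $\phi(x,b)$ is nondecreasing in $x$ and at most $b$ as long as $\lambda K(x)\leq b$. For larger $x$ it equals $K(x)-b>b$. So it is nondecreasing in $x$ throughout.

Label the firms $L$ and $F$ so that $q^L\geq q^F$, and put
\[
\xi^L=q^L\vee\lambda K(x),\qquad\xi^F=q^F\vee\phi(x,\xi^L).
\]
This is a continuation rule, since $b+\hat\phi(b)\leq1$ whenever $\hat\phi(b)>0$. From symmetric states it yields the threshold $p$. It remains to check the conditions of Theorem~\ref{thm:ver}. Below, $K$ is evaluated at the current level of the shock.

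\emph{Condition \ref{c:fix}.} For $F$ it holds by definition. If $q^L<\lambda K$, then both stocks become $\lambda K=\phi(x,\lambda K)$. Let $q^L\geq\lambda K$. If $\xi^F\geq\lambda K$, then $\phi(x,\xi^F)\leq\xi^F\leq q^L$. If $\xi^F<\lambda K$, then \eqref{phiduo} implies $\xi^F\geq K-q^L$, so $\phi(x,\xi^F)=K-\xi^F\leq q^L$.

\emph{Condition \ref{c:rest}.} Let $j$ be the rival of $i$, and $q^j\geq\phi(x,q^i)$. The same inequality then holds at every $z\leq x$. Suppose $q^i\geq q^j$. Then $q^i\geq\lambda K$, since otherwise $q^j\geq K-q^i>q^i$. So $\xi(z,q)=q$ and $G^i=g^i$.

Suppose $q^i<q^j$. If $q^i\geq\lambda K$, then \eqref{minmax} gives $\xi^j=q^j$ and $\xi^i=q^i\vee(q^j\wedge R(z,q^j))$. If $q^i<\lambda K$, then $\abs q\geq K$, so $\xi=q$ and $R(z,q^j)\leq q^i$, and the same formulas hold. Therefore
\[
G^i(z,q)-g^i(z,q)=\max_{q^i\leq a\leq q^j}\bigl(g(z,a,q^j)-g(z,q^i,q^j)\bigr).
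\]
This is nonnegative. It is nondecreasing in $z$ because revenue increases with own capital.

\emph{Condition \ref{c:mono}.} By continuity it suffices to treat each side of the diagonal separately. Consider $G^F$ first, in units of $K$, and write $b=q^L$. If $b\leq\lol$, then $G^F$ does not depend on $q^F$. If $b\geq\lol$, then $\hat\phi(b)\geq\hat R(b)$, so $G^F$ is nonincreasing in $q^F$ by concavity. As a function of $b$, $G^F$ is continuous and equals
\begin{itemize}
\item $\Gamma(b\vee\lambda)$ for $b\leq\lol$,
\item $\max_{a\geq q^F}\hat g(a,b)$ for $\lol\leq b\leq a_\lambda$,
\item $\hat g(q^F\vee\lambda,b)$ for $a_\lambda\leq b\leq1-\lambda$,
\item $\min\{0,\hat g(q^F,b)\}$ for $b\geq1-\lambda$.
\end{itemize}
Each of these is nonincreasing, the first because $\lambda\geq\lmon$.

Clearly $G^L$ is nonincreasing in $q^F$. For the dependence on $q^L>q^F$, note that $\phi(z,q^L\vee\lambda K(z))$ is continuous, nondecreasing, and unbounded in $z$. So there is an $x_0\geq x$ such that it is at most $q^F$ for $x\leq z<x_0$ and exceeds $q^F$ for $z>x_0$. For $z>x_0$, $G^L=K\tilde\Gamma(q^L/K)$ near $q^L$. For $z<x_0$, one has $q^L>\lol K$ and $q^F\geq R(z,q^L)$, and $\xi=q$ remains true if $q^L$ is raised. There the right derivative of $G^L$ is
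\[
\partial_ag(z,q^L,q^F)\leq\partial_ag(z,q^F,q^L)\leq0.
\]
These derivatives are bounded, so $W^L$ is Lipschitz in $q^L$. Its derivative is at most \eqref{subst} with $b=q^L$, which is nonpositive.
\end{proof}

\begin{lemma}\label{lem:necessary}
If any Markov perfect equilibrium sustains $p$ with equal shares, then $p^*\leq p\leq\pmon$. If $p>\pol$, then \eqref{C} holds.
\end{lemma}

\begin{proof}
All stocks below are taken positive and above both initial stocks, which is possible by choosing $x$ large. Let $v^i(x,q)$ be firm $i$'s equilibrium net payoff, and let
\[
U(x,b)=\cM\bigl[g(\cdot,b\vee\lambda K,b\vee\lambda K)\bigr](x)
\]
be the net payoff from the threshold outcome. Three facts are needed.
\begin{enumerate}[label=(\alph*)]
\item\label{f:path} $v^i(x,b,b)=U(x,b)$, and $\phi^i(x,b)\leq b$ whenever $\lambda K(x)\leq b$. The latter holds because nobody invests at time zero from such a symmetric state.
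\item\label{f:mono} $v^i(x,\cdot)$ is nonincreasing. Indeed, if $q\leq q'$, firm $i$ can use from $q$ its equilibrium process from $q'$, and by \eqref{consistent} the response is not larger.
\item\label{f:dpp} In an equilibrium outcome, firm $i$'s conditional net payoff from a stopping time $\rho$ onward is at most $v^i(X_\rho,Q_\rho)$. Indeed, for almost every Brownian path up to $\rho$, the continuation is an outcome from $(X_\rho,Q_\rho)$ that is consistent with $\phi^{-i}$.
\end{enumerate}

As in Lemma~\ref{lem:bound}, $p<p^*$ would give a negative payoff for large $x$. If $\lambda<\lmon$, then $U(x,\lmon K(x))>U(x,\lambda K(x))$, because $\Gamma$ increases on $(0,\lmon)$. This contradicts \ref{f:path} and \ref{f:mono}.

Now let $\lambda\in[\lmon,\lol)$ and $a\in(\lol,a_\lambda]$. Let $Q$ be an equilibrium outcome from the state with $q^1=b=aK(x)$ and $q^2=\lambda K(x)$. Define
\[
\tau=\inf\{t\mid\lambda K(X_t)\geq b\},\qquad A^*_t=b\wedge R(M_t,b),\qquad\rho^*=\inf\{t\mid A^*_t=b\}.
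\]
Then $\rho^*$ is the first time that $\lol K(X_t)\geq b$, so $\rho^*<\tau$ whenever $\rho^*$ is finite. Since $a\leq a_\lambda$, $A^*_t\geq\lambda K(M_t)$ for $t<\tau$. Put
\[
\tilde Q^1=b\vee\lambda K(M),\qquad\tilde Q^2=A^*\vee\lambda K(M).
\]

\emph{Step 1: firm 2 must follow $A^*$.} For processes $A$ with values in $[q^2,b]$, let
\[
\Phi(A)=U(x,b)+E\int_0^\infty e^{-rt}\bigl(f(X_t,A_t,b)-f(X_t,b,b)\bigr)\,dt.
\]
By Lemma~\ref{lem:myopic}, $A^*$ is the unique maximizer of $\Phi$. If firm 2 chooses $\tilde Q^2$, the response is at most $\tilde Q^1$ by \ref{f:path}. Hence $v^2(x,q)\geq J^2(\tilde Q)=\Phi(A^*)$.

Let $\rho=\tau\wedge\inf\{t\mid Q^2_t\geq b\}$, and let $A$ equal $Q^2$ before $\rho$ and $b$ from then on. On $\{\rho<\infty\}$ one has $v^2(X_\rho,Q_\rho)\leq U(X_\rho,b)$. If $Q^2_\rho\geq b$, this follows from \ref{f:path} and \ref{f:mono}. Otherwise $\rho=\tau$, and the same facts give $v^2(X_\tau,Q_\tau)\leq U(X_\tau,q^2)=U(X_\tau,b)$. By \ref{f:dpp} and $Q^1\geq b$,
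\[
v^2(x,q)\leq E\Bigl[\int_0^\rho e^{-rt}f(X_t,Q^2_t,b)\,dt+e^{-r\rho}U(X_\rho,b)\Bigr]=\Phi(A).
\]
The equality uses that the threshold outcome from $(b,b)$ is constant until $\tau\geq\rho$. The inequality is strict unless $Q^1=b$ on $[0,\rho)$ almost surely. Comparing the two bounds gives $A=A^*$. Hence $\rho=\rho^*$ and $Q=(b,A^*)$ on $[0,\rho^*)$, and $Q_{\rho^*}\geq(b,b)$ if $\rho^*$ is finite.

\emph{Step 2: the value of firm 1.} By Step 1 and \ref{f:path}--\ref{f:dpp},
\[
v^1(x,q)\leq E\Bigl[\int_0^{\rho^*}e^{-rt}f(X_t,b,A_t^*)\,dt+e^{-r\rho^*}U(X_{\rho^*},b)\Bigr]=J^1(\tilde Q).
\]
Conversely, let firm 1 choose $\tilde Q^1$. For $t<\rho^*$, consistency of $Q$ gives $\phi^2(X_t,b)\leq A^*_t$. For $t\geq\rho^*$, \ref{f:path} gives $\phi^2(X_t,\tilde Q^1_t)\leq\tilde Q^1_t=\tilde Q^2_t$. So the response is at most $\tilde Q^2$, and $v^1(x,q)\geq J^1(\tilde Q)$. By \eqref{rep},
\[
v^1\bigl(x,b,\lambda K(x)\bigr)=\cM\bigl[K\tilde\Gamma(b/K)\bigr](x).
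\]
By \eqref{subst} with $x_0=x$, the derivative of the right-hand side in $b$ is a positive multiple of $H(a)$. So \ref{f:mono} and continuity imply $H\leq0$ on $(\lol,a_\lambda]$. On $[\lambda,\lol]$, $H\leq0$ holds because $\Gamma$ decreases there.
\end{proof}

\begin{lemma}\label{lem:shape}
Equation \eqref{betabar} has a unique solution $\bar\beta$, and $\bar\beta>\underline\beta$. The set of $\lambda\in[\lmon,\lol)$ that satisfy \eqref{C} is the whole interval if $\beta\leq\underline\beta$. It is $[\lmon,\bar\lambda]$ for some $\bar\lambda<\lol$ if $\underline\beta<\beta\leq\bar\beta$, and it is empty if $\beta>\bar\beta$.
\end{lemma}

\begin{proof}
By the signs of $\Gamma'$, \eqref{C} is equivalent to $I(\lambda)\leq0$, where
\[
I(\lambda)=\int_\lambda^{a_\lambda\wedge a_S}b^k\,\Gamma'(b)\,db.
\]
The function $I$ is continuous, and $I(\lol)=0$. Let $\lambda_S=\hat R(a_S)$. On $(\lambda_S,\lol)$, where $1<y<1+d$, \eqref{derivs} gives
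\begin{equation}\label{Iprime}
I'(\lambda)=\lambda^k\frac{s}{\gamma-s}\bigl(\delta(y)-y^k\alpha(y)\bigr).
\end{equation}

The key fact is that $\log(\delta/\alpha)$ is strictly convex in $\log y$ on $1\leq y<1+d$. Write $\mathcal D=y\,d/dy$. Using $y-\epsilon\geq1-\epsilon=d(1+d)$,
\begin{align*}
-\frac1y\mathcal D^2\log\alpha&=\frac{1+d}{(1+d-y)^2}-\frac{d}{(y+d)^2}-\frac{\epsilon}{(y-\epsilon)^2}\\
&\geq\frac{1+d}{d^2}-\frac14-\frac{\epsilon}{d^2}=\frac2d+\frac34>3.9.
\end{align*}
Next, $\delta(1)=1$, $\delta'(1)=\epsilon$, and $\delta''=-\frac12(1-\epsilon^2)(\frac{1+y}2)^{\epsilon-1}\in[-\frac12,0]$. So on $[1,1+d]\subset[1,1.62]$ one has $-0.31\leq\delta'\leq1$ and $\delta\geq0.9$. Hence
\[
\frac1y\mathcal D^2\log\delta=\frac{\delta'}{\delta}+y\frac{\delta''}{\delta}-y\Bigl(\frac{\delta'}\delta\Bigr)^2\geq-\frac{0.31}{0.9}-\frac{0.81}{0.9}-\frac{1.62}{0.81}>-3.3.
\]
Adding the two estimates proves the convexity.

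Since $\alpha(1)=\delta(1)=1$ and $\alpha(1+d)=0$, it follows that $\log(\delta/\alpha)/\log y$ is strictly increasing on $(1,1+d)$, from
\[
k_0=\delta'(1)-\alpha'(1)=\epsilon+\frac2{1-\epsilon}
\]
to infinity. Note that $\gamma(1+k_0)=\underline\beta$. Further, $\delta(1+d)>0$ and \eqref{derivs} give $\Gamma'(\lambda_S)<0$, so $\lambda_S>\lmon$. On $(\lmon,\lambda_S)$, $I'(\lambda)=-\lambda^k\Gamma'(\lambda)>0$.

If $k\leq k_0$, then \eqref{Iprime} is positive as well. So $I$ is strictly increasing, and $I<0$ on $[\lmon,\lol)$. If $k>k_0$, then \eqref{Iprime} changes sign exactly once. So $I$ increases strictly up to some point and then decreases strictly to $I(\lol)=0$. In this case the set in question is $[\lmon,\bar\lambda]$ with $\bar\lambda<\lol$ if $I(\lmon)\leq0$, and it is empty otherwise. Finally,
\[
\lol^{-k}I(\lmon)=\int_{\lmon}^{a_S}(b/\lol)^k\,\Gamma'(b)\,db
\]
is continuous and strictly increasing in $k$, because $\Gamma'$ has the sign of $b-\lol$ on this range. It is negative at $k_0$ and tends to infinity with $k$. Its unique zero is $\bar\beta/\gamma-1$.
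\end{proof}

\section{A lemma for the proof of Theorem~\ref{thm:many}}\label{app:many}

\begin{lemma}\label{lem:playable}
For $n\geq3$, the profile \eqref{phimany} is playable.
\end{lemma}

\begin{proof}
Given an admissible $Q^i$, let the rivals hold the total
\[
T_t=\abs{q^{-i}}\vee\sup_{s\leq t}\bigl(K(X_s)-Q^i_s\bigr),
\]
divided as $Q^j_t=q^j\vee w_j\ell_t$ with the least suitable $\ell_t\geq0$. These processes are admissible by Lemma~\ref{lem:rep}. Since $\abs{Q_t}\geq K(X_t)$, one has $Q^j_t\geq\phi^j(X_t,Q^{-j}_t)$ for all $j\neq i$ and all $t$.

Suppose $Q^j_t>q^j$. Choose times $s_m\leq t$ with $K(X_{s_m})-Q^i_{s_m}\to T_t$. Then $T_{s_m}\to T_t$, $\ell_{s_m}\to\ell_t$, and $Q^j_{s_m}\to Q^j_t=w_j\ell_t$. Some firm other than $i$ and $j$ has size at least $\ell_{s_m}$ at time $s_m$, so
\[
\phi^j(X_{s_m},Q^{-j}_{s_m})\geq\min\bigl\{w_j\ell_{s_m},\ K(X_{s_m})-Q^i_{s_m}-T_{s_m}+Q^j_{s_m}\bigr\}.
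\]
The right-hand side tends to $Q^j_t$. Thus \eqref{consistent} holds for every $j\neq i$.
\end{proof}

\end{document}
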